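\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bc}{\mathbb C}
\newcommand{\bh}{\mathbb H}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Question}[Thm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Quasiconformal homogeneity and normal subgroups]{Quasiconformal homogeneity and normal subgroups of the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a closed hyperbolic surface of genus $g$ is $K$-quasiconformally homogeneous with respect to a proper normal subgroup of its mapping class group, then $K\log K\geq\kappa\log g$ for a universal $\kappa>0$. This strengthens the constant lower bound known for the Torelli and congruence subgroups. Examples with $K=O(\log^2 g)$ exist in every genus. With no restriction on the mapping classes, we prove $\log K\geq\exp(-C\sqrt{\log g})$. We also disprove a counting hypothesis proposed by Vlamis as a route to a uniform bound. Whether such a bound exists remains open.
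\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic surface $X$ is \emph{$K$-quasiconformally homogeneous}, or \emph{$K$-qch}, if any point of $X$ can be sent to any other by a $K$-quasiconformal homeomorphism of $X$. All our surfaces are complete and oriented, and quasiconformal maps preserve orientation. In each dimension $n\geq3$, Bonfert-Taylor, Canary, Martin, and Taylor \cite{bcmt} showed that the analogous constant is bounded away from $1$ over all hyperbolic manifolds other than $\bh^n$. The central problem of the subject is the two-dimensional case.

\begin{Question}\label{q:gap}
Is $K$ bounded away from $1$ over all $K$-qch hyperbolic surfaces other than $\bh^2$?
\end{Question}

Vlamis \cite{vlamis} approached this by restricting the available homotopy classes. Let $X$ be closed and let $\Gamma$ be a subgroup of the mapping class group $\Mod(X)$. Write $\Gamma_K$ for the set of $K$-quasiconformal homeomorphisms of $X$ whose classes lie in $\Gamma$, and call $X$ \emph{$\Gamma_K$-homogeneous} if for all $x,y\in X$ some $f\in\Gamma_K$ has $f(x)=y$.

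\bigskip
\noindent{\bf Normal Subgroups.}
The main theorem of \cite{vlamis} provides a constant $K_T>1$ such that $K\geq K_T$ whenever $\Gamma$ is the Torelli group or a congruence subgroup of level at least $3$. Greenfield \cite{greenfield} obtained the Torelli case independently. We extend this to every proper normal subgroup, and we replace the constant by a bound that tends to infinity with the genus.

\begin{Thm}\label{thm:normal}
There is a constant $\kappa>0$ with the following property. If $X$ is a closed hyperbolic surface of genus $g$ that is $\Gamma_K$-homogeneous for a proper normal subgroup $\Gamma$ of $\Mod(X)$, then
$$K\log K\geq\kappa\log g.$$
\end{Thm}

In particular $K$ is uniformly bounded away from $1$, and it grows at least like $\log g/\log\log g$. The growth is new even for the Torelli group. It does not come from a bound on individual mapping classes, since the Torelli group contains pseudo-Anosov elements of bounded stretch factor in every genus \cite{flm}. The trivial subgroup already shows that no more than a power of $\log g$ can be expected.

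\begin{Thm}\label{thm:upper}
There is a constant $C$ such that in every genus $g\geq2$ some closed hyperbolic surface is $\{e\}_K$-homogeneous with $K\leq C\log^2g$.
\end{Thm}

Thus, for any choice of proper normal subgroups, the infimum of $\log K$ over surfaces of genus $g$ lies between $(1-o(1))\log\log g$ and $(2+o(1))\log\log g$. We do not determine the coefficient.

\bigskip
\noindent{\bf Unrestricted Homogeneity.}
For torsion-free $\Gamma$, it is shown in \cite[Theorem 1.7]{vlamis} that $\log K\geq 1/(7000g^2)$, and \cite[Question 1.8]{vlamis} asks for a bound of this order with no hypothesis on $\Gamma$. Our next result removes the hypothesis and gives a bound that decays more slowly than every power of $g$. It also applies to surfaces of infinite type. Let $\ell(X)$ be the infimum of the lengths of the homotopically nontrivial loops in $X$.

\begin{Thm}\label{thm:general}
There is a constant $C$ such that every $K$-qch hyperbolic surface $X\neq\bh^2$ satisfies
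$$\log K\geq\exp\left(-C\big(1+\sqrt{\ell(X)}\big)\right).$$
If $X$ is closed of genus $g$, then $\log K\geq\exp(-C\sqrt{\log g})$.
\end{Thm}

This falls short of settling Question \ref{q:gap}, which remains open even for closed surfaces. The constant $C$ comes from a compactness argument and is not computed.

\bigskip
\noindent{\bf Counting in Teichm\"uller Space.}
Let $S_g$ be the closed surface of genus $g$, and let $d_T$ be the Teichm\"uller metric on $\Teich(S_g)$. By \cite[Theorem 1.3]{vlamis}, Question \ref{q:gap} would have a positive answer for closed surfaces if, for some $\ep$ and $R$, only $O(g)$ mapping classes could move a point with systole greater than $\ep$ by less than $R$. Whether this holds is \cite[Question 1.4]{vlamis}. It does not.

\begin{Thm}\label{thm:count}
For all $\ep,R>0$ there is $a>1$ such that, for infinitely many $g$, some $\mathcal X\in\Teich(S_g)$ with systole greater than $\ep$ satisfies
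$$|\{f\in\Mod(S_g)\colon d_T(\mathcal X,f\cdot\mathcal X)<R\}|\geq a^g.$$
\end{Thm}

\subsection*{Related Results in the Literature.}
Question \ref{q:gap} has a positive answer for surfaces of genus zero \cite{km} and for closed surfaces admitting an automorphism with many fixed points \cite{bbct}. A uniform bound for maps homotopic to isometries is given in \cite{bbct} and made sharp in \cite{bmrt}. The survey \cite{survey} describes these results and asks for bounds in terms of the genus.

The idea of moving a shortest geodesic around the surface appears in \cite{km,greenfield,vlamis}, and the area estimate for its neighborhood is used in \cite{vlamis}. Our algebraic input for Theorem \ref{thm:normal} is a form of the well-suited curve criterion of Lanier and Margalit \cite{lm}. They used it to extend the stretch factor bound of \cite{flm} to all proper normal subgroups. The iterated commutators in the proof of Theorem \ref{thm:general} are modeled on the Zassenhaus lemma, on J\o rgensen's inequality \cite{jorgensen}, and on Ghys's work on diffeomorphisms close to the identity \cite{ghys}.

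\section{Background}

The letter $C$ and the notation $O(\cdot)$ always refer to absolute constants, which may change from line to line. Balls $B(x,r)$ are open.

\subsection{Quasiconformal Geometry}
Our distortion estimates come from two classical facts. The first is due to Teichm\"uller (see \cite[Chapter III]{ahlfors}), and the second to Hempel \cite{hempel} and Jenkins \cite{jenkins}.

\begin{Thm}\label{thm:teich}
Give $\bc\smallsetminus\{0,1\}$ its complete conformal metric of curvature $-1$.
\begin{enumerate}
\item A $K$-quasiconformal homeomorphism of $\bc$ fixing $0$ and $1$ moves each point a distance at most $\log K$.
\item The density of the metric at $z$ is at least $|z|^{-1}(|\log|z||+5)^{-1}$.
\end{enumerate}
\end{Thm}

\begin{Lem}\label{lem:three}
Let $f\colon\bc\to\bc$ be $K$-quasiconformal and let $a,b,c$ be distinct points. Put
$$s=\log\frac{|b-a|}{|c-a|},\qquad s'=\log\frac{|f(b)-f(a)|}{|f(c)-f(a)|}.$$
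Then $|s'-s|\leq(K-1)(|s|+5)$.
\end{Lem}

\begin{proof}
Normalize so that $a=f(a)=0$ and $c=f(c)=1$. Theorem \ref{thm:teich} gives
$$\log K\geq\left|\int_s^{s'}\frac{du}{|u|+5}\right|\geq\log\frac{|s|+5+|s'-s|}{|s|+5}.\qedhere$$
\end{proof}

We use the upper half-plane model of $\bh^2$, and extend its quasiconformal homeomorphisms to the sphere by reflection. If $f$ is such a map and $\gamma$ is a geodesic, let $\gamma^f$ be the geodesic joining the images of the endpoints of $\gamma$. Likewise, if $c$ is a closed geodesic in $X$ and $f\colon X\to X$ is $K$-quasiconformal, let $c^f$ be the geodesic homotopic to $f(c)$. By Wolpert's lemma, the length of $c^f$ is at most $K$ times that of $c$.

\begin{Lem}\label{lem:geodesic}
If $f\colon\bh^2\to\bh^2$ is $K$-quasiconformal, then for every point $p$ and geodesic $\gamma$,
$$\frac{d(p,\gamma)}{8K}-1\leq d(f(p),\gamma^f)\leq8K(d(p,\gamma)+1).$$
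The same inequalities hold for closed geodesics in a hyperbolic surface.
\end{Lem}

\begin{proof}
Normalize so that $\gamma$ is the imaginary axis and $f$ fixes $0$ and $\infty$. Write $\rho=d(p,\gamma)$ and $\rho'=d(f(p),\gamma)$, and apply Lemma \ref{lem:three} to $(p,\bar p,0)$. Here $s=\log(2/\cosh\rho)$ and $s'=\log(2/\cosh\rho')$, so
$$\rho'\leq|s'|+2\leq K(|s|+5)+2\leq 8K(\rho+1).$$
The lower bound is the upper bound for $f^{-1}$. The last assertion follows by lifting.
\end{proof}

Let $G=\PSL_2(\br)$ and $o=i\in\bh^2$. For a homeomorphism $h$ of $\partial\bh^2$, let $\|h\|$ be the maximum over $\zeta\in\partial\bh^2$ of the angle at $o$ between $\zeta$ and $h(\zeta)$. For $M\in G$ we have
\begin{equation}\label{eq:norm}
\|hk\|\leq\|h\|+\|k\|,\quad\|h^{-1}\|=\|h\|,\quad\|MhM^{-1}\|\leq e^{d(o,Mo)}\|h\|.
\end{equation}

\begin{Lem}\label{lem:slope}
Let $h\colon\bh^2\to\bh^2$ be $e^t$-quasiconformal.
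\begin{enumerate}
\item Some $M\in G$ satisfies $M(o)=h(o)$ and $\|M^{-1}h\|\leq Ct$.
\item Suppose that $\|h\|\leq t$, that $0<\omega\leq1/2$, and that $t\log(1/\omega)$ is less than a small absolute constant. Then for $x,y\in[-2,2]$ with $|x-y|\geq\omega$,
$$\left|\frac{h(x)-h(y)}{x-y}-1\right|\leq Ct\log(1/\omega).$$
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Pass to the disk model and choose $M$ so that $M^{-1}h$ fixes $0$ and $1$. Extend by reflection and apply Theorem \ref{thm:teich}, noting that the density is bounded below on $\{|z|\leq2\}$.

(2) Choose $M\in G$ so that $M^{-1}h$ fixes $-3$, $3$, and $\infty$. As $M$ moves these three points by $O(t)$, its derivative on $[-3,3]$ is $1+O(t)$. We may therefore assume that $h$ itself fixes them. Applying Lemma \ref{lem:three} to $(3,x,-3)$ and to $(x,y,3)$ and adding the results gives
$$\log\frac{|h(x)-h(y)|}{|x-y|}=O(t\log(1/\omega)).\qedhere$$
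\end{proof}

\subsection{Quasiconformal Homogeneity}
We need the following parts of \cite[Theorem 1.1]{bcmt} and \cite[Proposition 3.2]{bbct}.

\begin{Thm}\label{thm:basic}
If $X=\bh^2/N$ is $K$-qch and $N$ is nontrivial, then $\ell(X)>0$, every nontrivial element of $N$ is hyperbolic, and the limit set of $N$ is $\partial\bh^2$. If $X_n$ is $K_n$-qch and $K_n\to1$, then $\ell(X_n)\to\infty$.
\end{Thm}

A closed surface of genus $g$ has area $4\pi(g-1)$ and contains an embedded disk of radius $\ell(X)/2$. Hence
\begin{equation}\label{eq:systole}
\ell(X)\leq2\log(4g-2).
\end{equation}

\section{Normal Subgroups}

In the first three results of this section, $X$ is closed of genus $g\geq3$ and $\Gamma$ is a proper normal subgroup of $\Mod(X)$. The first is a version of the criteria in \cite[Section 2]{lm}, whose short proof we include.

\begin{Lem}\label{lem:criterion}
Let $a$ and $b$ be simple closed curves that cross exactly once, and let $[f]\in\Gamma$. Then $f(a)$ cannot be isotoped off $b$.
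\end{Lem}

\begin{proof}
In $\Mod(X)/\Gamma$, the Dehn twist $T_a$ equals $fT_af^{-1}=T_{f(a)}$. If $f(a)$ could be isotoped off $b$, then $T_a$ and $T_b$ would commute in the quotient, and the braid relation would give $T_a=T_b$ there. By normality and change of coordinates, the same would hold for every pair of curves crossing once. All the Lickorish generators would then have the same image, and the quotient would be cyclic. This is impossible, since $\Mod(X)$ is perfect \cite[Theorem 5.2]{fm}.
\end{proof}

\begin{Lem}\label{lem:handles}
Let $f$ be a homeomorphism of $X$ with $[f]\in\Gamma$.
\begin{enumerate}
\item If $P$ and $P'$ are disjoint open sets, then every subsurface of $f(P)\cap P'$ has genus zero.
\item If $P\neq X$ is a compact connected subsurface of positive genus with geodesic boundary, then $(\partial P)^f$ meets $P$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $a,b\subset f(P)\cap P'$ cross exactly once, then $f^{-1}(a)\subset P$ misses $b\subset P'$, contradicting Lemma \ref{lem:criterion}.

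(2) After an isotopy, $f(\partial P)=(\partial P)^f$. If this set misses $P$, then $P$ either lies in the interior of $f(P)$ or is disjoint from $f(P)$. The first is impossible because $P$ and $f(P)$ have equal area. The second contradicts Lemma \ref{lem:criterion}, applied to two curves in $P$.
\end{proof}

The next proposition contains the main argument. We use one homogeneity map to cut the surface into two large regions, and a second to move a handle from one region into the other.

\begin{Prop}\label{prop:main}
There is an absolute constant $\kappa_0>0$ such that if $K\geq2$ and $X$ is $\Gamma_K$-homogeneous, then $K\log K>\kappa_0\log g$.
\end{Prop}

\begin{proof}
Suppose that $K\log K\leq\kappa_0\log g$. Since $K\geq2$, taking $\kappa_0$ small forces $g$ to be as large as we like and ensures that $K\leq\log g$. Let $c$ be a shortest closed geodesic, and put
$$L=\ell(X),\qquad r=15\log K,\qquad D=\tfrac12\log g.$$
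For small $\kappa_0$,
\begin{equation}\label{eq:depth}
\frac{D}{8K}-1\geq2r.
\end{equation}
The $D$-neighborhood of a closed geodesic of length $l$ has area at most $2l\sinh D\leq l\sqrt g$. By \eqref{eq:systole}, two such neighborhoods with $l\leq KL$ have total area less than $4\pi(g-1)$. Therefore:
\begin{itemize}
\item[$(*)$] for any two closed geodesics of length at most $KL$, some point of $X$ has distance at least $D$ from both.
\end{itemize}

\medskip
\noindent\emph{Case 1: $L\geq10r$.}
Choose $x\in c$, a point $y$ with $d(y,c)\geq D$, and $h\in\Gamma_K$ with $h(y)=x$. Let $c'=c^h$. By Lemma \ref{lem:geodesic} and \eqref{eq:depth}, $c'$ misses the embedded disk $B(x,2r)$. The distance between two points of the shortest geodesic $c$ is realized along $c$, so $c$ meets this disk in a single diameter.

The two resulting half-disks lie in different components of $X\smallsetminus(c\cup c')$. Otherwise some simple closed curve would cross $c$ once and miss $c'$, contrary to Lemma \ref{lem:criterion}.

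By $(*)$ there is a point $p$ with $d(p,c\cup c')\geq D$. Let $P$ be the component of $X\smallsetminus(c\cup c')$ containing $p$. One of the half-disks lies in a component $P'\neq P$, and it contains an embedded disk $B(q,r)$. Choose $f\in\Gamma_K$ with $f(p)=q$. Again by Lemma \ref{lem:geodesic}, $B(q,r)$ misses $c^f\cup(c')^f$. Hence $B(q,r)$ lies in a single component $V$ of the complement of
\begin{equation}\label{eq:four}
c\cup c'\cup c^f\cup(c')^f.
\end{equation}

We claim that $V$ has genus zero. As $c$ and $c'$ are in minimal position, $f$ is isotopic to a homeomorphism $f_0$ with $f_0(c)=c^f$ and $f_0(c')=(c')^f$; see \cite[Lemma 2.9]{fm}. Take lifts $\tilde f$ and $\tilde f_0$ with the same boundary values, and a lift $\tilde p$ of $p$. Let $\gamma$ be any lift of $c$ or $c'$. The ray from $\tilde p$ pointing directly away from $\gamma$ stays at distance at least $D$ from $\gamma$. By Lemma \ref{lem:geodesic}, its image under $\tilde f$ misses $\gamma^{\tilde f}=\tilde f_0(\gamma)$. Its image under $\tilde f_0$ also misses this geodesic, and has the same ideal endpoint. So $\tilde f(\tilde p)$ and $\tilde f_0(\tilde p)$ lie on the same side of $\tilde f_0(\gamma)$. Since $\gamma$ was arbitrary, $q\in f_0(P)$. Thus $V\subset f_0(P)\cap P'$, and Lemma \ref{lem:handles}(1) proves the claim.

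We now bound the area of $V$. Each geodesic in \eqref{eq:four} is simple and has length at most $K^2L$, so it can be divided into at most $4K^2$ arcs of length at most $L/3$. Two such arcs from distinct geodesics meet at most once, since a geodesic bigon is homotopically nontrivial. There are therefore at most $96K^4$ crossings. So $V$ has at most $384K^4$ corners and at most $384K^4+8$ boundary circles. As $V$ has genus zero, the Gauss--Bonnet formula gives
$$\Area(V)\leq384\pi K^4+2\pi(384K^4+8)<1200\pi K^4.$$
On the other hand,
$$\Area(V)\geq2\pi(\cosh r-1)\geq\pi(K^{15}-2)>1200\pi K^4,$$
a contradiction.

\medskip
\noindent\emph{Case 2: $L<10r$.}
Put $\rho=8K+KL$. Then $\rho\leq200K\log K$, so for small $\kappa_0$ we have $\rho\leq\frac1{10}\log g=D/5$. For each $y\in X$, choose $f\in\Gamma_K$ sending a point of $c$ to $y$, and set $c_y=c^f$. By Lemma \ref{lem:geodesic}, $c_y\subset B(y,\rho)$. In particular, $c_y$ is disjoint from $c$ whenever $d(y,c)>\rho$, and such points $y$ exist by $(*)$.

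If $c$ were separating, the side of $c$ not containing such a curve $c_y$ would contradict Lemma \ref{lem:handles}(2). So $c$ is nonseparating. When $d(y,c)>\rho$, no simple closed curve crosses $c$ once and misses $c_y$, by Lemma \ref{lem:criterion}. Hence $c\cup c_y$ separates $X$ into two subsurfaces, each bounded by both curves and each of positive genus. In particular, $c$ and $c_y$ are homologous modulo $2$.

Let $\Delta$ be the diameter of $X$. The fundamental group is generated by loops of length at most $2\Delta+1$, and one of these, say $b$, has odd intersection number with $c$. Then $b$ meets $c_y$ whenever $d(y,c)>\rho$. Every point of $X$ therefore lies within $\rho$ of $b\cup c$. Covering $b\cup c$ by balls of radius $1$ gives
$$4\pi(g-1)\leq(2\Delta+L+3)\,\pi e^{\rho+1}.$$
As $g$ is large, it follows that $\Delta\geq\sqrt g$.

Choose $y$ with $d(y,c)=2\rho$, and let $x$ be a point of $c$ nearest to $y$. Then $\Sigma=c\cup c_y$ lies in $B(x,3\rho)$, and each of its components has length at most $\rho$. Choose $z$ with $d(x,z)\geq\Delta/2$ and $f\in\Gamma_K$ with $f(x)=z$. Lemma \ref{lem:geodesic} and Wolpert's lemma give $\Sigma^f\subset B(z,33K\rho)$. Since $K\rho\leq\log^2g$, this ball is disjoint from $\Sigma$, and so lies in one component of $X\smallsetminus\Sigma$. The closure of the other component contradicts Lemma \ref{lem:handles}(2).
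\end{proof}

\noindent{\bf Theorem \ref{thm:normal}}
{\it There is a constant $\kappa>0$ with the following property. If $X$ is a closed hyperbolic surface of genus $g$ that is $\Gamma_K$-homogeneous for a proper normal subgroup $\Gamma$ of $\Mod(X)$, then $K\log K\geq\kappa\log g$.}

\begin{proof}
If $g\geq3$ and $K\geq2$, this is Proposition \ref{prop:main}. If $g\geq3$ and $K<2$, then $X$ is also $\Gamma_2$-homogeneous, so the proposition bounds $g$ by an absolute constant. It remains to treat bounded genus. There, \eqref{eq:systole} and Theorem \ref{thm:basic} bound $K$ away from $1$, and it suffices to decrease $\kappa$.
\end{proof}

\noindent{\bf Theorem \ref{thm:upper}}
{\it There is a constant $C$ such that in every genus $g\geq2$ some closed hyperbolic surface is $\{e\}_K$-homogeneous with $K\leq C\log^2g$.}

\begin{proof}
Take a trivalent tree with $g$ leaves and diameter $O(\log g)$. Replace each interior vertex by a pair of pants and each leaf by a one-holed torus, giving all pants curves length $1$. The resulting surface $X$ has genus $g$ and diameter $O(\log g)$. By the collar lemma, $\ell(X)\geq10\tau$ for an absolute constant $\tau>0$.

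Join $x,y\in X$ by a minimizing geodesic $\sigma$. Since $\sigma$ is minimizing, the $\tau$-neighborhood of a lift of $\sigma$ projects injectively to a disk $U\subset X$. This disk contains the ball of radius $\tau$ about each point of $\sigma$. By the Schwarz lemma, the distance $d$ from $x$ to $y$ in the Poincar\'e metric of $U$ is $O(\log g)$.

Teichm\"uller's displacement theorem \cite{teich} gives a homeomorphism of $U$ that fixes $\partial U$, sends $x$ to $y$, and has dilatation
$$\coth^2\left(\frac{\pi^2}{4\mu(e^{-d})}\right).$$
Here $\mu$ is the modulus of the Gr\"otzsch ring. Since $\mu(e^{-d})\leq d+\log4$, the dilatation is $O(1+d^2)$. Extending by the identity gives the required map of $X$.
\end{proof}

\section{Unrestricted Homogeneity}

Let $X=\bh^2/N$ be $e^\ep$-qch, where $N$ is nontrivial and $\ep>0$. Let $E_t$ be the set of all lifts to $\bh^2$ of $e^t$-quasiconformal homeomorphisms of $X$. These maps normalize $N$, and
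$$N\subset E_0,\qquad E_sE_t\subset E_{s+t},\qquad E_t^{-1}=E_t.$$
The isometries that they approximate form the sets
$$G_t=\{M\in G\colon\|M^{-1}h\|\leq t\text{ for some }h\in E_t\}.$$
Clearly $NG_t=G_t$. If $M_1\in G_s$ and $M_2\in G_t$, then \eqref{eq:norm} shows that
\begin{equation}\label{eq:products}
\begin{aligned}
M_1M_2&\in G_{\lambda s+t}&&\text{with }\lambda=e^{d(o,M_2o)},\\
M_1^{-1}M_2&\in G_{\lambda s+t}&&\text{with }\lambda=e^{d(M_1o,M_2o)}.
\end{aligned}
\end{equation}
By homogeneity and Lemma \ref{lem:slope}(1), there is an absolute constant $C_0$ such that
\begin{equation}\label{eq:transitive}
G_{C_0\ep}\cdot o=\bh^2.
\end{equation}
We first upgrade this control of points to control of tangent directions.

\begin{Lem}\label{lem:frames}
There are constants $\ep_0,C>0$ and a neighborhood $\Omega$ of the identity in $G$, all independent of $N$, such that $\Omega\subset G_{C\ep}$ whenever $\ep\leq\ep_0$.
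\end{Lem}

\begin{proof}
Otherwise there are groups $N_k$, constants $\ep_k\to0$, and elements $M_k\to1$ of $G$ with $M_k\notin G^k_{k\ep_k}$. The superscript indicates that the set is defined using $N_k$. Fix a nonprincipal ultrafilter, along which all limits will be taken. Call a bounded sequence $(A_k)$ in $G$ \emph{admissible} if there is a constant $B$ with $A_k\in G^k_{B\ep_k}$ for almost all $k$. The limits of admissible sequences form a subgroup $H$ of $G$ by \eqref{eq:products}, and $H$ is transitive on $\bh^2$ by \eqref{eq:transitive}.

\medskip
\noindent\emph{Case 1: $H$ contains an elliptic element.}
Write $R_p^\theta$ for the rotation about $p$ through the angle $\theta$. There is an admissible sequence of rotations whose centers are bounded and whose angles $\theta_k$ converge to some $\theta\not\equiv0\pmod{2\pi}$. Conjugating by elements from \eqref{eq:transitive}, we find a constant $B$ such that, for almost all $k$,
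$$R_p^{\theta_k}\in G^k_{B\ep_k}\qquad\text{for every }p\in B(o,1).$$

Fix distinct points $p_0,q_0\in B(o,1)$, and consider
$$\Phi_\theta(p,q)=R_p^\theta R_q^\theta\,(R_{p_0}^\theta R_{q_0}^\theta)^{-1}.$$
The tangent space to the conjugacy class of $R_p^\theta$, translated to the Lie algebra, is the plane orthogonal under the Killing form to the infinitesimal rotation about $p$. The planes for $p_0$ and $q_0$ are distinct, so $\Phi_\theta$ is a submersion at $(p_0,q_0)$. By the implicit function theorem, there is a neighborhood of the identity contained in $\Phi_{\theta'}(B(o,1)\times B(o,1))$ for all $\theta'$ near $\theta$. Now \eqref{eq:products} shows that $(M_k)$ is admissible, a contradiction.

\medskip
\noindent\emph{Case 2: $H$ contains no elliptic element.}
A nonelementary subgroup of $G$ without elliptic elements is discrete \cite[\S8.3]{beardon}. Since $H$ is transitive, it must be elementary and fix a point $\zeta_0\in\partial\bh^2$.

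For each $y\in\bh^2$, choose $M_y^k\in G^k_{C_0\ep_k}$ sending $o$ to $y$. Make the choice $N_k$-equivariantly, and put $\zeta_k(y)=M^k_y(\zeta_0)$. For almost all $k$ the following holds: whenever $d(y,y')\leq1$, the angle at $y$ between $\zeta_k(y)$ and $\zeta_k(y')$ is at most $1/100$. If not, the elements $(M_y^k)^{-1}M_{y'}^k$ for offending pairs would form an admissible sequence, by \eqref{eq:products}, whose limit moves $\zeta_0$. Fix such a $k$.

The limit set of $N_k$ is the whole circle, so the axes of elements of $N_k$ are dense among all geodesics. Choose an oriented axis $\gamma$ close to the geodesic through $o$ perpendicular to the direction of $\zeta_k(o)$. Choose points $y_0,\dots,y_m$ in order along $\gamma$, with consecutive distances in $[1/2,1]$, such that $m\geq1$, $y_0$ is close to $o$, and $y_m$ is the image of $y_0$ under an element of $N_k$ with axis $\gamma$. Let $\alpha_j$ be the angle at $y_j$ between $\zeta_k(y_j)$ and the backward direction of $\gamma$. By construction and equivariance,
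$$1.5<\alpha_0=\alpha_m<1.6.$$
For a fixed ideal point, moving forward a distance $s$ along $\gamma$ multiplies the tangent of half this angle by $e^{-s}$. Hence
$$\alpha_{j+1}\leq2\arctan\big(e^{-1/2}\tan(\alpha_j/2)\big)+1/100.$$
The right side is less than $1.2$ when $\alpha_j<1.6$. So $\alpha_m<1.2$, a contradiction.
\end{proof}

Next we record that distinct short axes cannot have very close endpoints. Put $L=\ell(X)$.

\begin{Lem}\label{lem:separation}
Let $A,A'\in N$ have translation lengths at most $2L$. Suppose that their fixed points are $x,y$ and $x',y'$ respectively, where $x,x'\in[-\frac14,\frac14]$ and $y,y'\in[\frac34,\frac54]$. If $x\neq x'$, then $|x-x'|\geq C^{-1}e^{-4L}$.
\end{Lem}

\begin{proof}
Let $l$ and $l'$ be the translation lengths. Diagonalizing $A$ and multiplying matrices gives
$$\tr[A,A']-2=16\sinh^2\frac l2\,\sinh^2\frac{l'}2\cdot\frac{(x'-x)(y'-x)(x'-y)(y'-y)}{(x-y)^2(x'-y')^2}.$$
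Hyperbolic elements of a discrete group cannot share exactly one fixed point, so $y\neq y'$. Thus $[A,A']$ is a nontrivial element of $N$, and
$$L^2/4\leq2\cosh(L/2)-2\leq|\tr[A,A']-2|\leq C\sinh^4(L)\,|x-x'|.$$
Finally, $\sinh^4L\leq L^2e^{4L}$.
\end{proof}

To prove the theorem, we take repeated commutators of an approximate dilation and an approximate translation. Each step multiplies the logarithm of the dilatation by a bounded factor, while it shrinks the displacement at one boundary point by a power of $\ep$.

\bigskip
\noindent{\bf Theorem \ref{thm:general}}
{\it There is a constant $C$ such that every $K$-qch hyperbolic surface $X\neq\bh^2$ satisfies $\log K\geq\exp(-C(1+\sqrt{\ell(X)}))$. If $X$ is closed of genus $g$, then $\log K\geq\exp(-C\sqrt{\log g})$.}

\begin{proof}
The second statement follows from the first and \eqref{eq:systole}. For the first, it suffices to prove that if $X$ is $e^\ep$-qch and $\ep$ is less than an absolute constant, then
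\begin{equation}\label{eq:goal}
L\geq C^{-1}\log^2(1/\ep).
\end{equation}
All estimates below are for sufficiently small $\ep$. Put
$$\delta=\ep^{1/8},\qquad n=\lfloor\log_4(1/\delta)\rfloor,\qquad\omega=\delta^{2n+10}.$$
Conjugate $N$ so that it contains an element $A$ with fixed points $0$ and $1$ and translation length at most $3L/2$.

\medskip
\noindent\emph{Step 1: the commutators.}
Let $F(z)=(1+\delta)z$ and $T(z)=z+\delta^4$. By Lemma \ref{lem:frames} there are $f,t_0\in E_{C\ep}$ such that $\|F^{-1}f\|$ and $\|T^{-1}t_0\|$ are $O(\delta^8)$. Define
$$t_{j+1}=t_j^{-1}ft_jf^{-1}.$$
Write $U_s=\{h\in E_s\colon\|h\|\leq s\}$, so that $U_sU_{s'}\subset U_{s+s'}$ and $U_s^{-1}=U_s$. We have $t_0\in U_{3\delta^4}$. If $t_j\in U_s$ with $s\geq\delta^4$, then $t_{j+1}\in U_{4s}$ by \eqref{eq:norm}. Hence
\begin{equation}\label{eq:cost}
t_j\in U_{3\delta^3}\qquad(0\leq j\leq n).
\end{equation}
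Since $\log(1/\omega)=O(\log^2(1/\delta))$, we may apply Lemma \ref{lem:slope}(2) to $t_j^{\pm1}$ and to $F^{-1}f$. For $x,y\in[-2,2]$ with $|x-y|\geq\omega$, and for $j\leq n$, it gives
\begin{equation}\label{eq:slopes}
\left|\frac{t_j^{\pm1}(x)-t_j^{\pm1}(y)}{x-y}-1\right|\leq\delta^2,\qquad
\left|\frac{f(x)-f(y)}{x-y}-(1+\delta)\right|\leq\delta^2.
\end{equation}

\medskip
\noindent\emph{Step 2: displacements at a fixed point of $f$.}
On $[-2,2]$ we have $f(x)-x=\delta x+O(\delta^8)$, so $f$ fixes a point $\xi\in[-\delta^6,\delta^6]$. Put $\sigma_j=t_j(\xi)-\xi$. Then $\sigma_0=\delta^4+O(\delta^8)$. We claim that
\begin{equation}\label{eq:sigma}
\tfrac12\delta\sigma_j\leq\sigma_{j+1}\leq2\delta\sigma_j\qquad(0\leq j<n).
\end{equation}
By induction, $\delta^{2j+5}\leq\sigma_j\leq2\delta^4$, so $\delta\sigma_j/2\geq\omega$. Let $u=t_j(\xi)=\xi+\sigma_j$. The second estimate in \eqref{eq:slopes} gives $f(u)-u=(\delta+O(\delta^2))\sigma_j$. The first then gives
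$$\sigma_{j+1}=t_j^{-1}(f(u))-t_j^{-1}(u)=(\delta+O(\delta^2))\sigma_j,$$
which proves the claim.

Near $\xi$, the map $t_j$ behaves like translation by $\sigma_j$. Precisely, if $j\leq n$ and $|x-\xi|\leq4\sigma_j/\delta$, then
\begin{equation}\label{eq:translate}
|t_j^{\pm1}(x)-(x\pm\sigma_j)|\leq\delta^2(|x-\xi|+\sigma_j)+3\omega\leq\sigma_j/2.
\end{equation}
This follows from \eqref{eq:slopes} by comparing $x$ with $\xi$ in the case of $t_j$, and with $\xi+\sigma_j$ in the case of $t_j^{-1}$. When the two points are less than $\omega$ apart, we use monotonicity.

\medskip
\noindent\emph{Step 3: moving a short axis.}
Let $x_0=0$, so that $|x_0-\xi|\leq2\sigma_0$. Suppose that $1\leq j\leq n$ and $|x_{j-1}-\xi|\leq2\sigma_{j-1}$. By \eqref{eq:sigma}, this distance is at most $4\sigma_j/\delta$. As long as the distance to $\xi$ exceeds $2\sigma_j$, one of $t_j^{\pm1}$ decreases it by at least $\sigma_j/2$, by \eqref{eq:translate}. So there is an integer $m_j$ with $|m_j|\leq8/\delta$ such that
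$$x_j=t_j^{m_j}(x_{j-1})\quad\text{satisfies}\quad|x_j-\xi|\leq2\sigma_j.$$

Let $w=t_n^{m_n}\cdots t_1^{m_1}$ and $w'=t_nw$. By \eqref{eq:cost}, both lie in $U_s$ with $s=24n\delta^2+3\delta^3\leq\delta$. Hence $wAw^{-1}$ and $w'A(w')^{-1}$ are elements of $N$ with translation lengths at most $3e^\delta L/2\leq2L$, and their fixed points are within $O(\delta)$ of $0$ and $1$. The fixed points near $0$ are $x_n$ and $t_n(x_n)$. By \eqref{eq:translate} and \eqref{eq:sigma},
$$0<t_n(x_n)-x_n\leq2\sigma_n\leq(2\delta)^n.$$
Lemma \ref{lem:separation} now gives
$$4L\geq n\log\frac1{2\delta}-C.$$
Both $n$ and $\log(1/(2\delta))$ are comparable to $\log(1/\ep)$, so \eqref{eq:goal} follows.
\end{proof}

\section{Counting in Teichm\"uller Space}

The examples are assembled from copies of a surface with boundary that has an isometry moving its boundary only slightly. Each copy can then be rotated independently of the others.

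\bigskip
\noindent{\bf Theorem \ref{thm:count}}
{\it For all $\ep,R>0$ there is $a>1$ such that, for infinitely many $g$, some $\mathcal X\in\Teich(S_g)$ with systole greater than $\ep$ satisfies
$$|\{f\in\Mod(S_g)\colon d_T(\mathcal X,f\cdot\mathcal X)<R\}|\geq a^g.$$}

\begin{proof}
Let $P_\delta$ be the hyperbolic pair of pants with all boundary lengths equal to $\delta$. With funnels attached, it embeds conformally in the thrice-punctured sphere by a homotopy equivalence. By the Schwarz lemma, each nonperipheral closed geodesic in $P_\delta$ is at least as long as the corresponding geodesic in the thrice-punctured sphere. The latter surface has finitely many closed geodesics of length at most $\ep$. By residual finiteness, there is a regular cover of even degree $k$ to which none of them lifts as a closed curve.

Let $P\to P_\delta$ be this cover; its degree does not depend on $\delta$. Every nonperipheral closed geodesic in $P$ is longer than $\ep$, and the boundary lengths of $P$ lie in $[\delta,k\delta]$. The number of boundary components is at least $3$ and has the parity of $\chi(P)=-k$. It is therefore even and at least $4$. Call half of these components positive and the others negative.

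Take $\delta$ small enough that the standard collars in $P_\delta$ have width greater than $\max\{\ep,1\}$. Take $m\geq2$ with $m\delta>\ep$. Choose a homomorphism $H_1(P)\to\bz/m\bz$ equal to $1$ on each positive boundary component and to $-1$ on each negative one. Let $Z\to P$ be the associated cyclic cover, and let $\rho$ be the deck transformation corresponding to $1$. Each boundary component of $Z$ has length at least $m\delta$, and $\rho$ translates it along itself by at most $k\delta$.

Interpolating linearly across collars of width $1$, we obtain a homeomorphism $\phi$ of $Z$ that is the identity on $\partial Z$ and equals $\rho$ outside these collars. Its dilatation is $1+O(k\delta)$, which is less than $e^{2R}$ for small $\delta$. Let $\alpha\subset P$ be a simple closed geodesic that bounds a pair of pants together with one positive and one negative boundary component. It lifts to $m$ disjoint geodesics in $Z$, which $\rho$ permutes cyclically. So $\phi$ changes the isotopy class of a curve in the interior of $Z$.

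For $j\geq1$, arrange $2j$ copies of $Z$ in a cycle, alternating $Z$ with its mirror image. Glue each copy to one neighbor along its positive boundary and to the other along its negative boundary. The result is a closed surface $X$ of genus $g=jmk+1$. A closed geodesic in $X$ either covers a gluing curve, or is nonperipheral in one copy of $Z$, or crosses a collar. In every case it is longer than $\ep$.

Applying $\phi$ on any subset of the copies, and the identity on the rest, gives a homeomorphism of $X$ with dilatation less than $e^{2R}$. Its class moves the point of $\Teich(S_g)$ determined by $X$ by less than $R$. Different subsets give different mapping classes, as their actions on the lifts of $\alpha$ show. We obtain $2^{2j}\geq2^{g/(mk)}$ classes, so we may take $a=2^{1/(mk)}$.
\end{proof}

\end{document}
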